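\documentclass[reqno]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\scri}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{case}{Case}

\title{A Four Vertex Theorem for the Shadows of Rotating Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the future and past trapped sets on the celestial sphere of an observer outside a black hole. In subextremal Pleba\'nski--Demia\'nski exteriors we show that they are embedded real analytic closed curves. Our main result is that in a rotating Kerr spacetime these curves have exactly four vertices for every observer off the axis, at any distance and with any velocity. The same holds with charge, a positive cosmological constant, and either NUT charge or acceleration. It can fail when NUT charge and acceleration are both present. As an application, we determine which observers see a convex shadow.
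\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The light rays that reach an observer outside a black hole fall into three classes. Traced into the past, they approach the event horizon, leave the exterior region at its outer end, or remain trapped. The trapped directions form the edge of the shadow. For a distant observer in Kerr this curve goes back to Bardeen \cite{Bar}. Grenzebach, Perlick and L\"ammerzahl parametrized it for observers at finite distance, first in the Kerr--Newman--NUT--(anti-)de Sitter family \cite{GPL14} and then in the Pleba\'nski--Demia\'nski family \cite{GPL15}.

Paganini, Ruba and Oancea \cite{PRO} showed that in subextremal Kerr the future and past trapped sets are smooth curves on every celestial sphere. The result was extended to Kerr--Newman--Taub--NUT in \cite{PO}. Both papers leave open whether it holds in the larger families of \cite{GPL14,GPL15}. Related work has determined the topology of the trapped set in phase space \cite{CJ} and has studied which parameters can be recovered from the curve \cite{MPO,Hio}.

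Smoothness says little about shape. A change of observer acts on the celestial sphere by a M\"obius transformation, so neither curvature nor convexity is independent of the observer. The \emph{vertices} of a curve, i.e.\ the critical points of its curvature, do have this invariance. By the classical four vertex theorem every smooth simple closed curve has at least four of them, see \cite{Jac}. The closest earlier work on this question that we know of is by Wei, Liu and Mann \cite{WLM}. They computed the curvature radius of Bardeen's curve and described its extrema with the help of plots. We are not aware of a result on the number of vertices at finite distance.

In this paper we strengthen the smoothness theorem in two ways. Theorem \ref{thm:analytic} shows that the trapped sets are embedded real analytic curves in every subextremal Pleba\'nski--Demia\'nski exterior in the sense of Definition \ref{def:sub}. This answers the question of \cite{PRO,PO} for these spacetimes. Our main result is Theorem \ref{thm:four}. It states that in rotating Kerr--Newman--NUT--de Sitter and accelerating Kerr--Newman--de Sitter spacetimes, with $\Lambda\geq0$, the curves have \emph{exactly} four vertices, all nondegenerate. The observer may be at any exterior point off the axis, including points in the photon region and the ergoregion, and no parameter is assumed small.

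The vertex count does not follow from separability or from the field equations, since there are vacuum black holes in the same family whose shadows have at least six vertices (Proposition \ref{prop:six}). We do not settle the count for $\Lambda<0$, and we do not treat degenerate horizons.

\subsection*{Overview of this paper}
Section \ref{sec:spacetimes} introduces the spacetimes and our hypotheses. Section \ref{sec:geod} reduces the radial motion to a pseudo potential with a single maximum. In section \ref{sec:sphere} we write the trapped sets as analytic graphs, compute their osculating circles and count their vertices. In section \ref{sec:app} we give a necessary and sufficient condition for an observer to see a convex shadow, and show that at some points in Kerr no observer does. Appendix \ref{app:A} contains the longer expansions.

\section{The Pleba\'nski--Demia\'nski Spacetimes}\label{sec:spacetimes}

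In Boyer--Lindquist type coordinates the metrics have the form, cf.\ \cite{GP,GPL15}:
\begin{equation}\label{eq:metric}
\Xi^2g=-\frac{\Delta}{\Sigma}(\dd t-\chi\,\dd\phi)^2+\frac{\Sigma}{\Delta}\dd r^2+\frac{\Sigma}{P}\dd\theta^2+\frac{P\sin^2\theta}{\Sigma}\big(a\,\dd t-(\Sigma+a\chi)\dd\phi\big)^2 .
\end{equation}
Here $a\geq0$ and
\begin{gather}
\Sigma=r^2+(l+a\cos\theta)^2,\qquad \chi=a\sin^2\theta+2l(1-\cos\theta),\\
\Delta(r)=\Delta_0-2Mr+\varepsilon r^2+2\nu r^3+\lambda r^4 .\label{eq:Delta}
\end{gather}
Note that $\Sigma+a\chi=r^2+(a+l)^2$. The exterior region is $r\in I=(r_+,r_\infty)$. We require $\Delta(r)$, $P(\theta)$ and $\Xi(r,\theta)$ to be smooth and positive on $I\times[0,\pi]$. In the parametrization of \cite{GPL15} the coefficient $M$ is the mass parameter.

Two subfamilies are of particular interest. In both we take $m>0$.
\begin{enumerate}
\item[(i)] \emph{Kerr--Newman--NUT--(anti-)de Sitter} \cite{GPL14}. Here $\Xi=1$ and
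\begin{align*}
\Delta&=r^2-2mr+a^2-l^2+Q^2-\Lambda\big((a^2-l^2)l^2+(\tfrac13a^2+2l^2)r^2+\tfrac13r^4\big),\\
P&=1+\tfrac13\Lambda(4al\cos\theta+a^2\cos^2\theta).
\end{align*}
\item[(ii)] \emph{Accelerating Kerr--Newman--de Sitter} \cite{PG}. Here $l=0$, $\alpha>0$, $\Lambda\geq0$, $\Xi=1-\alpha r\cos\theta$ and
\begin{align*}
\Delta&=(r^2-2mr+a^2+Q^2)(1-\alpha^2r^2)-\tfrac13\Lambda r^2(r^2+a^2),\\
P&=1-2\alpha m\cos\theta+\big(\alpha^2(a^2+Q^2)+\tfrac13\Lambda a^2\big)\cos^2\theta .
\end{align*}
\end{enumerate}

\begin{definition}\label{def:sub}
The exterior is \emph{subextremal} if $M\geq0$, if $r_+>0$ is a simple zero of $\Delta$, and if one of the following holds: either $r_\infty<\infty$ is a simple zero of $\Delta$, or $r_\infty=\infty$ and the spacetime belongs to family (i) with $\Lambda\leq0$.
\end{definition}

All exteriors in this paper are subextremal. To count vertices we will assume in addition that
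\begin{equation}\label{eq:B}
M>0,\qquad \nu\geq0,\qquad \nu x^2\leq M\ \text{ and }\ \nu+\lambda x\leq0\ \text{ for all }x\in I .
\end{equation}

\begin{lemma}\label{lem:families}
Condition \eqref{eq:B} holds in family (i) with $\Lambda\geq0$ and in family (ii).
\end{lemma}
\begin{proof}
In family (i) we have $M=m$, $\nu=0$ and $\lambda=-\Lambda/3$. In family (ii) we have $M=m$, $\nu=m\alpha^2$ and $\lambda=-\alpha^2-\Lambda/3$, so it suffices to show $I\subset(m,1/\alpha)$. Positivity of $\Xi$ gives $r_\infty\leq1/\alpha$. The function
\[
\frac{\Delta}{r^2(1-\alpha^2r^2)}=\frac{r^2-2mr+a^2+Q^2}{r^2}-\frac{\Lambda}{3}\,\frac{r^2+a^2}{1-\alpha^2r^2}
\]
vanishes at $r_+$ with positive derivative. Hence the first fraction on the right is non-negative at $r_+$ and has positive derivative there. This means $r_+^2-2mr_++a^2+Q^2\geq0$ and $mr_+>a^2+Q^2$, which together give $r_+>m$.
\end{proof}

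\subsection{Constants of Motion}
We use the orthonormal tetrad
\begin{equation}\label{eq:tetrad}
\begin{aligned}
e_0&=\frac{\Xi}{\sqrt{\Sigma\Delta}}\big((\Sigma+a\chi)\partial_t+a\partial_\phi\big),& e_1&=\Xi\sqrt{\frac{\Delta}{\Sigma}}\,\partial_r,\\
e_2&=\Xi\sqrt{\frac{P}{\Sigma}}\,\partial_\theta,& e_3&=\frac{\Xi}{\sqrt{\Sigma P}\sin\theta}(\partial_\phi+\chi\partial_t),
\end{aligned}
\end{equation}
and call $e_0$ the standard observer. Along a null geodesic with momentum $p_\mu$, the quantities $E=-p_t$, $L_z=p_\phi$ and Carter's constant \cite{Car}
\[
K=Pp_\theta^2+\frac{(L_z-\chi E)^2}{P\sin^2\theta}
\]
are conserved. With $\Pi(r)=(r^2+(a+l)^2)E-aL_z$, the tangent vector is a positive multiple of
\begin{equation}\label{eq:tangent}
\frac{\Pi}{\sqrt\Delta}\,e_0+\sqrt\Delta\,p_r\,e_1+\sqrt P\,p_\theta\,e_2+\frac{L_z-\chi E}{\sqrt P\sin\theta}\,e_3 .
\end{equation}

\section{Null Geodesics}\label{sec:geod}

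After an orientation preserving change of parameter, the radial motion satisfies
\begin{equation}\label{eq:radial}
\frac{\dd r}{\dd\eta}=\Delta p_r,\qquad \Big(\frac{\dd r}{\dd\eta}\Big)^2=R(r):=\Pi(r)^2-K\Delta(r),\qquad \frac{\dd^2r}{\dd\eta^2}=\frac12R'(r).
\end{equation}
If the axis carries a conical or NUT singularity, geodesics that meet it are continued by the separated equations.

From now on we fix a point $p$ off the axis. The letters $r,\theta$ denote its coordinates, and $x\in I$ is a radial variable. Functions of the radius are evaluated at $x$ unless indicated otherwise. We set
\begin{equation}
c=l+a\cos\theta,\qquad s=a\sin\theta\sqrt{P(\theta)},\qquad \Sigma_x=x^2+c^2 .
\end{equation}

\subsection{Initial Data}
A future directed null geodesic through $p$ with $K=0$ is tangent to $e_0\pm e_1$. It has $R(x)=E^2\Sigma_x^2>0$, so it crosses $I$ from one end to the other. For all other directions we normalize $K=1$. Then \eqref{eq:tangent} becomes
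\begin{equation}\label{eq:N}
N=\cosh u\;e_0+\sinh u\;e_1+\cos\psi\;e_2+\sin\psi\;e_3 .
\end{equation}
The pair $(u,\psi)\in\mathbb R\times S^1$ gives Mercator coordinates on the celestial sphere of the standard observer, and $u=\pm\infty$ corresponds to $e_0\pm e_1$. Writing $\xi=\sin\psi$, we find
\begin{equation}\label{eq:Pi}
\Pi(x)=E\Sigma_x-s\xi,\qquad E\Sigma_r=\sqrt{\Delta(r)}\cosh u+s\xi .
\end{equation}

\subsection{The Radial Equation}
The radial function factorizes as
\begin{equation}\label{eq:V}
R(x)=\big(\Pi+\sqrt\Delta\big)\,\Sigma_x\,\big(E-V_\xi(x)\big),\qquad V_\xi(x)=\frac{\sqrt\Delta+s\xi}{\Sigma_x}.
\end{equation}
Along the geodesic $\Pi^2\geq\Delta>0$, so $\Pi$ stays positive. The motion is therefore confined to $\{V_\xi\leq E\}$, where the first factor in \eqref{eq:V} is positive. To analyze the pseudo potential $V_\xi$ we introduce
\begin{equation}\label{eq:EfH}
\EE=\frac{\Delta'}{4x\sqrt\Delta},\qquad f=\Sigma_x\EE-\sqrt\Delta,\qquad H=\tfrac14\big(x\Delta'^2+2\Delta\Delta'-2x\Delta\Delta''\big).
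\end{equation}
The equations $f(x)=s\xi$ and $E=\EE(x)$ are those behind the parametrization in \cite{GPL14,GPL15}. Differentiation gives
\begin{equation}\label{eq:derivs}
V_\xi'=\frac{2x}{\Sigma_x^2}(f-s\xi),\qquad f'=\Sigma_x\EE',\qquad \EE'=-\frac{H}{2x^2\Delta^{3/2}} .
\end{equation}
Moreover, as shown in Appendix \ref{app:A},
\begin{equation}\label{eq:Hode}
xH'-3H=3\mu\Delta,\qquad \mu:=M+\nu x^2 .
\end{equation}

\begin{lemma}\label{lem:onemax}
We have $H>0$ on $I$. For each $\xi\in[-1,1]$ the function $V_\xi$ has exactly one critical point $x_\xi\in I$. It is a nondegenerate maximum, it depends analytically on $\xi$, and it satisfies $f(x_\xi)=s\xi$ and $V_\xi(x_\xi)=\EE(x_\xi)$.
\end{lemma}
\begin{proof}
At a positive simple zero of $\Delta$ we have $H=x\Delta'^2/4>0$. By \eqref{eq:Hode}, $(H/x^3)'$ has the sign of $\mu$ on $I$. If $\nu\geq0$, then $H/x^3$ is non-decreasing and hence positive. If $\nu<0$, then $r_\infty$ is a simple zero, and $\mu$ can only change sign from positive to negative. So $H/x^3$ is at least the smaller of its two boundary values, which are positive.

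It follows from \eqref{eq:derivs} that $f'<0$. Clearly $f\to+\infty$ at $r_+$. At $r_\infty$ we have $f\to-\infty$ if $r_\infty$ is finite or if $\Delta$ is quadratic. The remaining case is family (i) with $\lambda=-\Lambda/3>0$. There $f\to-(\varepsilon-2\lambda c^2)/(2\sqrt\lambda)$, and
\[
\varepsilon-2\lambda c^2=P+\lambda a^2\sin^2\theta+4\lambda l^2\geq2\sqrt\lambda\,s .
\]
Equality would require $l=0$ and $\lambda a^2=1$, which contradicts $P(0)>0$. In every case the range of $f$ therefore contains $[-s,s]$. The remaining claims follow from \eqref{eq:derivs} and the inverse function theorem.
\end{proof}

The instability of the spherical orbits contained in this lemma is known in various subfamilies, see \cite{PRO,PO} and, for Kerr--de Sitter, \cite{PeV}. Together with \eqref{eq:radial} the lemma leaves three possibilities.
\begin{enumerate}
\item[(R1)] If $E>\EE(x_\xi)$, the geodesic crosses $I$ monotonically from one end to the other.
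\item[(R2)] If $E<\EE(x_\xi)$, it stays on one side of $x_\xi$, turns once, and approaches the same end of $I$ in the past and in the future.
\item[(R3)] If $E=\EE(x_\xi)$, then $x_\xi$ is a double zero of $R$. Either the radius is constant and equal to $x_\xi$, or it moves monotonically between $x_\xi$ and one end of $I$, reaching $x_\xi$ only asymptotically.
\end{enumerate}

\section{Trapping on the Celestial Sphere}\label{sec:sphere}

\subsection{Framework}
An observer at $p$ is a future directed unit timelike vector $U$. Its celestial sphere is the set of null vectors $n$ with $g(n,U)=-1$, which is a round unit sphere. Each celestial sphere is identified with the set of future null directions at $p$. The resulting maps between celestial spheres are M\"obius transformations \cite{PR}. We follow the notation of \cite{PRO}.

\begin{definition}
A null direction at $p$ belongs to $\Omega_{\HH^-}(p)$ if the radius along its geodesic tends to $r_+$ in the past, and to $\Omega_{\scri^-}(p)$ if it tends to $r_\infty$. The remaining directions form the past trapped set $\TT_-(p)$. The sets $\Omega_{\HH^+}(p)$, $\Omega_{\scri^+}(p)$ and $\TT_+(p)$ are defined in the same way for the future. The shadow is $\Omega_{\HH^-}(p)\cup\TT_-(p)$.
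\end{definition}

Here $\scri^\pm$ stands for the outer end of the exterior, which is a cosmological or acceleration horizon if $r_\infty<\infty$.

\begin{definition}
A \emph{vertex} of a regular curve on a celestial sphere is a critical point of its geodesic curvature. It is \emph{nondegenerate} if the second derivative of the curvature does not vanish there.
\end{definition}

\subsection{The Trapped Sets}
The whole calculation can be expressed through four rational functions of $x$:
\begin{equation}\label{eq:b}
\begin{aligned}
b_0&=\frac{M-\nu x^2}{4x},& b_1&=x^2(\EE^2-\lambda)-\nu x,\\
b_2&=\frac{x^2}{\Sigma_x^2}\Big((M+\nu c^2)\Big(x-\frac{c^2}{x}\Big)+c_0\Big),& b_3&=\frac{(M-\nu r^2)\,x}{(r+x)^2},
\end{aligned}
\end{equation}
where $c_0=s^2+\varepsilon c^2-\lambda c^4-\Delta_0$. We put $h_i=b_i-b_0$ and
\begin{equation}
A=M(r+3x)+\nu x^2(3r+x).
\end{equation}
The following identities are verified in Appendix \ref{app:A}:
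\begin{subequations}
\begin{gather}
h_1=\frac{H}{4x\Delta},\qquad h_3=\frac{(x-r)A}{4x(r+x)^2},\label{eq:h}\\
\big(\EE\,(r^2-x^2)+\sqrt\Delta\big)^2-\Delta(r)=\frac{(r^2-x^2)^2}{x^2}(b_1-b_3),\label{eq:b13}\\
s^2-f^2=\frac{\Sigma_x^2}{x^2}(b_2-b_1).\label{eq:b21}
\end{gather}
\end{subequations}

\begin{thm}\label{thm:analytic}
Let $p$ be a point off the axis in a subextremal exterior. The formula
\begin{equation}\label{eq:ustar}
\sinh u_*(\xi)=\frac{(r^2-x^2)\sqrt{b_1-b_3}}{x\sqrt{\Delta(r)}}\bigg|_{x=x_\xi}
\end{equation}
defines a real analytic function on $[-1,1]$, and
\[
\TT_-(p)=\{u=u_*(\sin\psi)\},\quad \Omega_{\HH^-}(p)=\{u>u_*(\sin\psi)\},\quad \Omega_{\scri^-}(p)=\{u<u_*(\sin\psi)\},
\]
where the poles $u=\pm\infty$ are included in the last two sets. The future sets are the images of the past sets under $u\mapsto-u$. In particular, for every observer at $p$, each of $\TT_\pm(p)$ is an embedded real analytic closed curve that separates the infalling from the escaping directions.
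\end{thm}
\begin{proof}
Let $x=x_\xi$ and consider the value $E=\EE(x)$. Then $\Pi(r)=\EE\,(r^2-x^2)+\sqrt\Delta$. If $r\neq x$, Lemma \ref{lem:onemax} gives $V_\xi(r)<E$, that is $\Pi(r)>\sqrt{\Delta(r)}$, so $b_1>b_3$ by \eqref{eq:b13}. If $r=x$, then $b_1-b_3=h_1>0$ by \eqref{eq:h}. The radicand in \eqref{eq:ustar} is thus always positive, and $u_*$ is analytic. It has the sign of $r-x_\xi$, and \eqref{eq:b13} gives
\begin{equation}\label{eq:cosh}
\sqrt{\Delta(r)}\cosh u_*=\EE(x_\xi)\Sigma_r-s\xi .
\end{equation}

Now take an arbitrary direction $(u,\psi)$. By \eqref{eq:Pi} and \eqref{eq:cosh}, the difference $E-\EE(x_\xi)$ has the sign of $|u|-|u_*|$. The radial velocity at $p$ has the sign of $u$.

If $|u|>|u_*|$, we are in case (R1). The geodesic comes from $r_+$ for $u>0$ and from $r_\infty$ for $u<0$. If $|u|<|u_*|$, we are in case (R2). It comes from $r_+$ for $u_*<0$ and from $r_\infty$ for $u_*>0$. If $u=u_*$, it sits at $x_\xi$ or moves away from $x_\xi$, so it is past trapped by (R3). If $u=-u_*\neq0$, it moves towards $x_\xi$, and by (R3) it comes from $r_+$ for $u_*<0$ and from $r_\infty$ for $u_*>0$.

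This proves the description of the past sets. Replacing $u$ by $-u$ reverses the radial motion, which gives the future sets. Finally, a graph over $\psi$ is embedded, and M\"obius transformations are analytic diffeomorphisms.
\end{proof}

\begin{remark}
Formula \eqref{eq:ustar} holds inside and outside the photon region, so the gluing of branches used in \cite{PRO,PO} is not needed. If $a=0$, then $s=0$ and the curves are round circles. The same argument with $s=0$ applies at regular points of the axis.
\end{remark}

\subsection{The Osculating Circles}
We now assume $a>0$, so that $s>0$ and $\xi\mapsto x_\xi$ is strictly decreasing. By the symmetry $u\mapsto-u$ it suffices to treat $\TT_-(p)$. Along this curve $N$ is a function of $\psi$. We define the slope angle $\beta\in(-\pi/2,\pi/2)$ and two further functions by
\[
\tan\beta=\partial_\psi\big(u_*(\sin\psi)\big),\qquad S=\sin\beta,\qquad G=\partial_\psi^2S+S .
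\]
With $X=\sinh u\,e_0+\cosh u\,e_1$ and $Y=-\sin\psi\,e_2+\cos\psi\,e_3$, we set
\begin{equation}\label{eq:C}
C=\cos\beta\,X-S\,Y+(\partial_\psi S)\,N .
\end{equation}
The next lemma is an instance of the usual description of circles in M\"obius geometry by unit spacelike vectors.

\begin{lemma}\label{lem:osc}
We have $\partial_\psi C=G\,N$. For an observer $U$, the geodesic curvature of $\TT_-(p)$ is $\kappa_U=-g(C,U)$, where the curvature is counted positive if the curve bends towards the shadow. Consequently $\partial_\psi\kappa_U$ is a positive multiple of $G$.
\end{lemma}
\begin{proof}
Write $N=W+Z$ with $W=\cosh u\,e_0+\sinh u\,e_1$. Then
\[
\partial_\psi N=\tan\beta\,X+Y,\quad \partial_\psi X=\tan\beta\,W,\quad \partial_\psi Y=-Z,\quad \partial_\psi\cos\beta=-\tan\beta\,\partial_\psi S .
\]
Inserting these into the derivative of \eqref{eq:C} gives $\partial_\psi C=S(W+Z)+(\partial_\psi^2S)N=GN$.

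The vector $C$ is unit spacelike and orthogonal to $N$ and $\partial_\psi N$. It is also orthogonal to $\partial_\psi^2N$, because $g(\partial_\psi C,\partial_\psi N)=G\,g(N,\partial_\psi N)=0$. Hence $\{g(C,n)=0\}$ is the osculating circle. Since $g(C,\partial_uN)=\cos\beta>0$, the disc $\{g(C,n)>0\}$ lies on the side of the shadow.

On the celestial sphere of $U$ we write $n=U+k$, where $k$ is a unit vector orthogonal to $U$. The part of $C$ orthogonal to $U$ has length $(1+g(C,U)^2)^{1/2}$. So the angular radius $\rho$ of the disc satisfies $\cot\rho=-g(C,U)$, and this is the geodesic curvature of its boundary. The last claim follows from $g(N,U)<0$.
\end{proof}

The vertices are therefore the zeros of $G$, for every observer, and the nondegenerate vertices are the simple zeros. To locate them it is enough to follow one component of $C$. We choose $C_2=g(C,e_2)$.

\begin{lemma}\label{lem:C2}
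We have $S=J(\xi)\cos\psi$ with a positive analytic function $J$ on $[-1,1]$. At $x=x_\xi$,
\begin{gather}
J^{-2}=\frac{\Sigma_x^2}{s^2x^2}(b_2-b_3),\qquad \sigma:=S^2=\frac{b_2-b_1}{b_2-b_3},\label{eq:J}\\
\partial_\xi J=\frac{\Sigma_r}{s}\,J^3\,\frac{A\,\Delta^{3/2}}{(r+x)^3H}.\label{eq:Jxi}
\end{gather}
Furthermore
\begin{equation}\label{eq:C2}
C_2=\cos^3\psi\;\partial_\xi J,\qquad \partial_\psi C_2=G\cos\psi,\qquad G=\cos\psi\,\big(\cos^2\psi\;\partial_\xi^2J-3\sin\psi\;\partial_\xi J\big).
\end{equation}
\end{lemma}
\begin{proof}
From $f(x_\xi)=s\xi$ and $f'=\Sigma_x\EE'$ we get $\partial_\xi(\EE(x_\xi))=s/\Sigma_x$. Differentiating \eqref{eq:cosh} therefore gives $\sqrt{\Delta(r)}\sinh u_*\,\partial_\xi u_*=s(r^2-x^2)/\Sigma_x$. By \eqref{eq:ustar},
\begin{equation}\label{eq:uxi}
\partial_\xi u_*=\frac{s\,x}{\Sigma_x\sqrt{b_1-b_3}}>0 .
\end{equation}
This extends by continuity to the value of $\xi$, if any, with $x_\xi=r$. Since $\tan\beta=\cos\psi\,\partial_\xi u_*$, we have $S=J\cos\psi$ with $J^{-2}=1-\xi^2+(\partial_\xi u_*)^{-2}$. Now \eqref{eq:J} follows from \eqref{eq:b21} and \eqref{eq:uxi}. Explicitly,
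\[
s^2J^{-2}=(M+\nu c^2)\Big(x-\frac{c^2}{x}\Big)+c_0-(M-\nu r^2)\frac{\Sigma_x^2}{x(r+x)^2}.
\]
We use the identity
\[
\Big(\frac{\Sigma_x^2}{x(r+x)^2}\Big)'=\frac{\Sigma_x}{x^2}-\frac{\Sigma_x\Sigma_r(r+3x)}{x^2(r+x)^3}
\]
and $\nu(r+x)^3+(M-\nu r^2)(r+3x)=A$ to obtain
\[
\frac{\dd}{\dd x}\big(s^2J^{-2}\big)=\frac{\Sigma_x\Sigma_rA}{x^2(r+x)^3}.
\]
Dividing by $\dd\xi/\dd x=-\Sigma_xH/(2sx^2\Delta^{3/2})$ gives \eqref{eq:Jxi}. Finally $C_2=S\sin\psi+\partial_\psi S\cos\psi$, and \eqref{eq:C2} follows by inserting $S=J\cos\psi$.
\end{proof}

\subsection{The Vertices}\label{sec:vertices}
In this subsection we assume \eqref{eq:B}. Then $A>0$, and
\[
\tau:=\frac{M-\nu x^2}{M+\nu x^2}\in[0,1]\qquad\text{on }I .
\]
The half $|\psi|<\pi/2$ of the curve is parametrized by $x$ in the open interval $I_p=\{x_\xi:|\xi|<1\}$. On $I_p$ we have $b_3<b_1<b_2$ by \eqref{eq:b21} and the proof of Theorem \ref{thm:analytic}. Hence $0<\sigma<1$ and $h_2>h_1>0$. Lemma \ref{lem:C2} gives
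\begin{equation}\label{eq:product}
\Big(\frac{s\,C_2}{\Sigma_r}\Big)^{2/3}=\sigma\,\frac{\zeta_1}{\zeta_3},\qquad \zeta_1=\frac{\Delta}{H^{2/3}},\qquad \zeta_3=\frac{(r+x)^2}{A^{2/3}} .
\end{equation}
We have to show that this product has only one critical point. A dot will denote $x\,\dd/\dd x$. We define
\begin{equation}
y_1=\frac{\dot\zeta_1}{\zeta_1},\qquad y_2=-\frac{\dot b_2}{h_2},\qquad y_3=\frac{\dot\zeta_3}{\zeta_3},\qquad \Phi_i=\dot y_i+y_i^2-\tau y_i .
\end{equation}
Quantities with index $1$ are defined on all of $I$, and the others are considered on $I_p$.

It will turn out that at a critical point $y_1$ is a convex combination of $y_2$ and $y_3$, and that the second derivative compares $\Phi_1$ with the same combination of $\Phi_2$ and $\Phi_3$. The next three lemmas determine the signs of these terms.

\begin{lemma}\label{lem:system}
We have $\dot b_i=-y_ih_i$ for $i=1,2,3$. For $i=1,2$ set
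\[
w_i=\frac{\mu}{2xh_i}>0,\qquad q_1=\frac{x\Delta'}{\Delta},\qquad q_2=\frac{4x^2}{\Sigma_x},\qquad z_1=\frac{2xH}{\Delta^2},\qquad z_2=0 .
\]
Then $y_i=q_i-2-w_i$ and
\begin{equation}\label{eq:Phi}
\Phi_i=\tfrac12y_i^2-\tau y_i+2-w_i(2y_i-\tau)-z_i .
\end{equation}
\end{lemma}
\begin{proof}
Note that $\dot b_0=-\mu/(4x)$, which equals $-w_ih_i/2$ for $i=1,2$.

For $i=1$, equations \eqref{eq:Hode} and \eqref{eq:h} give $\dot H/H=3+\frac32w_1$. Hence $y_1=q_1-2-w_1$ and $\dot h_1/h_1=\dot H/H-1-q_1=\frac12w_1-y_1$. Adding $\dot b_0$ to $\dot h_1$ gives $\dot b_1=-y_1h_1$.

For $i=2$, the definitions \eqref{eq:b} give
\[
\dot b_2+(q_2-2)b_2=\frac{x(M+\nu c^2)}{\Sigma_x}=(q_2-2)b_0+\frac{\mu}{2x}.
\]
So $\dot b_2=-(q_2-2-w_2)h_2$, as claimed.

For $i=3$, we use $A'=3(M+\nu x^2+2\nu rx)$ to find
\begin{equation}\label{eq:y3}
y_3=\frac{2x}{r+x}-\frac{2\dot A}{3A}=\frac{4x^2(M-\nu r^2)}{(r+x)A}.
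\end{equation}
Since $\dot b_3=(M-\nu r^2)\,x(r-x)/(r+x)^3$, the claim follows from \eqref{eq:h}.

It remains to prove \eqref{eq:Phi}. For $i=1,2$ we have
\begin{equation}\label{eq:qw}
\dot q_i=2q_i-\tfrac12q_i^2-z_i,\qquad \dot w_i=w_i\big(y_i-\tau-\tfrac12w_i\big).
\end{equation}
The first equation is the definition of $H$ for $i=1$, and a direct differentiation for $i=2$. The second follows from $\dot\mu/\mu=1-\tau$ and $\dot h_i/h_i=\frac12w_i-y_i$. Subtracting the two and inserting $q_i=y_i+w_i+2$ gives $\dot y_i=2-\frac12y_i^2-2y_iw_i+\tau w_i-z_i$, which is \eqref{eq:Phi}.
\end{proof}

\begin{lemma}\label{lem:23}
On $I_p$ we have $y_2<2$, $y_3<2$, $\Phi_2>0$ and $\Phi_3\geq0$.
\end{lemma}
\begin{proof}
Since $q_2\leq4$, we have $0<w_2\leq2-y_2$, and in particular $y_2<2$. If $2y_2\leq\tau$, then \eqref{eq:Phi} gives $\Phi_2\geq\frac12y_2^2-\tau y_2+2>0$. If $2y_2>\tau$, replacing $w_2$ by $2-y_2$ gives
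\[
\Phi_2\geq\tfrac52y_2^2-(4+2\tau)y_2+2+2\tau .
\]
The right hand side is positive, because its discriminant is $4\tau^2-4\tau-4<0$.

For the index $3$ we put
\[
\varrho=\frac rx,\qquad D=(2-\tau)\varrho+2+\tau,\qquad j=\frac{2(M-\nu r^2)}{\mu}=1+\tau-(1-\tau)\varrho^2 .
\]
Here $j\geq0$ by \eqref{eq:B}, since $r\in I$. We have $A=x\mu D$, so \eqref{eq:y3} reads $y_3=2j/((1+\varrho)D)$. Thus $0\leq y_3\leq2(1+\tau)/(2+\tau)<2$. We now differentiate the last expression in \eqref{eq:y3} and use $\dot A/A=3/(1+\varrho)-\frac32y_3$. The result is
\[
\Phi_3=y_3\Big(2-\tau-\frac{4}{1+\varrho}+\frac52y_3\Big)
=y_3\,\frac{(2-\tau)^2\varrho^2-(2+\tau)^2+5j}{(1+\varrho)D}
=y_3\,\frac{\tau^2(\varrho^2-1)+j}{(1+\varrho)D}.
\]
For $\varrho\geq1$ the last numerator is non-negative. For $\varrho<1$ we have $j\geq2\tau$, so it is at least $2\tau-\tau^2\geq0$.
\end{proof}

\begin{lemma}\label{lem:1}
At every point of $I$ where $y_1\leq4$ we have $\Phi_1\leq0$.
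\end{lemma}
\begin{proof}
We drop the index on $y,w,q,z$ and $\Phi$.

\begin{case}
Suppose $0\leq y\leq4$. The inequality $\nu+\lambda x\leq0$ gives $b_1\geq x^2\EE^2=\Delta'^2/(16\Delta)$. We also have $z=8x^2h_1/\Delta$ and $b_1=h_1(1+\frac12\tau w)$. Therefore
\[
q^2\leq\frac{16x^2b_1}{\Delta}=z(2+\tau w)\leq z(2+w).
\]
Since $q=y+2+w$, this implies $z\geq2+w+2y$. By \eqref{eq:Phi},
\[
\Phi\leq y\big(\tfrac12y-\tau-2-2w\big)-(1-\tau)w\leq0 .
\]
\end{case}

\begin{case}
Suppose $y(\bar x)<0$ at some $\bar x\in I$. As $x\to r_+$ we have $q\to+\infty$ and $w=2\mu\Delta/H\to0$, so $y\to+\infty$. Hence $y$ has a largest zero $\hat x$ below $\bar x$. We have $y\leq0$ on $[\hat x,\bar x]$, and $\Phi(\hat x)\leq0$ by the first case. In Appendix \ref{app:A} we derive the identity
\begin{equation}\label{eq:transport}
\dot\Phi+\big(y+\tau+\tfrac52w\big)\Phi=y\,\Big(5-2\tau^2+\tfrac54w\,(2\tau-3y)\Big).
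\end{equation}
Its right hand side is non-positive on $[\hat x,\bar x]$. After multiplication by a positive integrating factor, $\Phi$ is thus non-increasing on this interval. It follows that $\Phi(\bar x)\leq0$.
\end{case}
This covers all points with $y\leq4$.
\end{proof}

We can now prove the main result. By Lemma \ref{lem:families} it applies to family (i) with $\Lambda\geq0$ and to family (ii), and in particular to Kerr with $0<a<M$.

\begin{thm}\label{thm:four}
Let $p$ be a point off the axis in a subextremal exterior that satisfies \eqref{eq:B} and has $a>0$. For every observer $U$ at $p$, each of the curves $\TT_\pm(p)$ has exactly four vertices, and all of them are nondegenerate. They lie at
\[
\psi=-\tfrac\pi2,\quad \psi_0,\quad \tfrac\pi2,\quad \pi-\psi_0 ,
\]
where $\psi_0\in(-\pi/2,\pi/2)$ does not depend on $U$. The curvature $\kappa_U$ of $\TT_-(p)$ has its local minima at $\pm\pi/2$ and its local maxima at $\psi_0$ and $\pi-\psi_0$.
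\end{thm}
\begin{proof}
Since $A>0$, equation \eqref{eq:Jxi} gives $\partial_\xi J>0$ on $[-1,1]$. By \eqref{eq:C2}, the function $G$ then has simple zeros at $\psi=\pm\pi/2$, and $G(\pi-\psi)=-G(\psi)$. It remains to study $G$ on $(-\pi/2,\pi/2)$. There its zeros are the critical points of $C_2$, which is positive and vanishes at both endpoints.

By \eqref{eq:product} we may instead consider $L=\log(\sigma\zeta_1/\zeta_3)$ on $I_p$. Using \eqref{eq:J} and $\dot b_i=-y_ih_i$, we compute
\begin{align*}
\dot L&=\Big(\frac{y_1h_1-y_2h_2}{h_2-h_1}+y_1\Big)-\Big(\frac{y_3h_3-y_2h_2}{h_2-h_3}+y_3\Big)\\
&=h_2\Big(\frac{y_1-y_2}{b_2-b_1}-\frac{y_3-y_2}{b_2-b_3}\Big)=\frac{h_2}{b_2-b_1}\,F,
\end{align*}
where
\[
F=y_1-(1-\sigma)y_2-\sigma y_3 .
\]
The factor in front of $F$ is positive. At a zero of $F$ we have $\dot L=0$, and hence
\[
\dot\sigma=\sigma(y_3-y_1)=\sigma(1-\sigma)(y_3-y_2).
\]
At such a point we also have
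\[
y_1^2=(1-\sigma)y_2^2+\sigma y_3^2-\sigma(1-\sigma)(y_3-y_2)^2 .
\]
These two relations, together with $\tau F=0$, give
\begin{align*}
\dot F&=\dot y_1-(1-\sigma)\dot y_2-\sigma\dot y_3-\sigma(1-\sigma)(y_3-y_2)^2\\
&=\Phi_1-(1-\sigma)\Phi_2-\sigma\Phi_3 .
\end{align*}
As $y_1$ is a convex combination of $y_2$ and $y_3$, Lemma \ref{lem:23} shows that $y_1<2$. Lemma \ref{lem:1} then gives $\Phi_1\leq0$. Since $\Phi_2>0$, $\Phi_3\geq0$ and $0<\sigma<1$, we conclude that $\dot F<0$.

So every critical point of $L$ is a nondegenerate maximum. Since $L\to-\infty$ at both ends of $I_p$, there is exactly one. The map $\psi\mapsto x_{\sin\psi}$ is a diffeomorphism from $(-\pi/2,\pi/2)$ onto $I_p$. Therefore $G$ has exactly one zero $\psi_0$ in this interval, the zero is simple, and $G$ changes from positive to negative there. The theorem now follows from $G(\pi-\psi)=-G(\psi)$ and Lemma \ref{lem:osc}.
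\end{proof}

\begin{remark}
The proof also covers the observer at infinity in family (i) with $\Lambda=0$. In polar coordinates about a suitable centre, Bardeen's curve has radius $1/\EE(x_\xi)$ and angle $\psi$, up to an isometry of the plane. We may therefore take $u_*=\log\EE(x_\xi)$, which satisfies \eqref{eq:uxi} with $b_3=0$. Then $(s^2J^{-2})'=M\Sigma_x/x^2$, so $\partial_\xi J>0$ and $C_2^{2/3}$ is a constant multiple of $\sigma\zeta_1$. The argument above applies with $y_3=\Phi_3=0$. Hence Bardeen's curve has exactly four vertices for all $a>0$ and all inclinations $\theta\in(0,\pi)$, in agreement with the equatorial plots in \cite{WLM}.
\end{remark}

\subsection{Shadows with More Vertices}
We now show that condition \eqref{eq:B} cannot simply be dropped. We use the accelerating Kerr--NUT vacuum metrics in the form of \cite{PoV}, with a rescaled acceleration parameter $\alpha$. They are given by \eqref{eq:metric} with $c=l+a\cos\theta$ and
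\begin{gather*}
\Xi=1-\alpha rc,\qquad P=1-2\alpha mc+\alpha^2(a^2-l^2)c^2,\\
\Delta=(r^2-2mr+a^2-l^2)\big(1-\alpha(l-a)r\big)\big(1-\alpha(l+a)r\big).
\end{gather*}

\begin{prop}\label{prop:six}
Fix $l>a>0$ and $\theta\in(0,\pi)$, and let $r=3l$. For every sufficiently small $\alpha>0$ there is an open interval of values of $m$ for which the exterior is subextremal, $M>0$, and $\TT_\pm(p)$ have at least six vertices.
\end{prop}
\begin{proof}
Comparison with \eqref{eq:Delta} gives $M=m-m_0$, where $m_0=\alpha l(l^2-a^2)$, and $\nu=-\alpha l-\alpha^2m(l^2-a^2)$. Let $m$ range over $[m_0,l]$. Then $M\geq0$ and $\nu<0$. For small $\alpha$ the functions $P$ and $\Xi$ are positive in the exterior, and
\[
r_+=m+\sqrt{m^2+l^2-a^2}<3l<\frac{1}{\alpha(l+a)}=r_\infty .
\]
So the exterior is subextremal and contains $p$.

Let $x_0$ be the simple zero of $f$. It depends continuously on $(m,\alpha)$, also at $(l,0)$. For $m=m_0$ we have $A(x_0)=\nu x_0^2(3r+x_0)<0$. For $m=l$ and small $\alpha$ we have $A(x_0)>0$, because $A\to l(r+3x)$ as $\alpha\to0$. Hence $A(x_0)=0$ for some $m\in(m_0,l)$. At a zero of $A$ we can eliminate $M$ from $A'$ and find $A'=6\nu x(r+x)^2/(r+3x)\neq0$.

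By Lemma \ref{lem:C2}, the function $C_2$ then takes both signs on $(-\pi/2,\pi/2)$, and this persists for nearby $m$. Since $C_2$ vanishes at the endpoints, it has an interior maximum and an interior minimum. These give two zeros of $G$. Their images under $\psi\mapsto\pi-\psi$ and the points $\psi=\pm\pi/2$ give four more.
\end{proof}

\section{Application}\label{sec:app}

We say that an observer $U$ sees a \emph{convex} shadow if $\kappa_U\geq0$ along all of $\TT_-(p)$. By Theorem \ref{thm:four}, this can be decided at two points that do not depend on $U$. Let $u_\pm=u_*(\pm1)$ and $J_\pm=J(\pm1)$. At $\psi=\pm\pi/2$ we have $S=0$ and $\partial_\psi S=\mp J_\pm$, so \eqref{eq:C} becomes
\begin{equation}\label{eq:Cpm}
C_\pm=(\sinh u_\pm\mp J_\pm\cosh u_\pm)\,e_0+(\cosh u_\pm\mp J_\pm\sinh u_\pm)\,e_1-J_\pm e_3 .
\end{equation}

\begin{cor}\label{cor:convex}
Under the assumptions of Theorem \ref{thm:four}, an observer $U$ sees a convex shadow if and only if
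\[
g(C_+,U)\leq0\qquad\text{and}\qquad g(C_-,U)\leq0 .
\]
For every observer the edge of the shadow has at most four inflection points.
\end{cor}
\begin{proof}
The minimum of $\kappa_U=-g(C,U)$ is attained at $\psi=\pi/2$ or at $\psi=-\pi/2$. Moreover, $\kappa_U$ is strictly monotone on each of the four arcs between consecutive vertices.
\end{proof}

The velocities for which the shadow is convex thus form the intersection of two half-spaces in the hyperbolic space of observers. This intersection can be empty, even in Kerr.

\begin{prop}\label{prop:nonconvex}
Let $p$ be an equatorial point at radius $r>M$ in a subextremal Kerr spacetime.
\begin{enumerate}
\item For every fixed $r/M>1$, the standard observer sees a non-convex shadow if $a/M$ is close enough to $1$.
\item For every fixed $r/M>1$ that is close enough to $1$, all observers at $p$ see a non-convex shadow if $a/M$ is close enough to $1$.
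\end{enumerate}
\end{prop}
\begin{proof}
Set $M=1$. Then $c=c_0=0$, $s=a$ and $b_2=1/x$. At $\xi=\pm1$ we have $b_1=b_2$, so $\EE=x^{-3/2}$. By \eqref{eq:J} and \eqref{eq:cosh},
\[
J_\pm^{-2}=\frac{x}{a^2}\Big(1-\frac{x^2}{(r+x)^2}\Big),\qquad \cosh u_\pm=\frac{r^2x^{-3/2}\mp a}{\sqrt{\Delta(r)}},\qquad x=x_{\pm1}.
\]
The radii $x_{\pm1}=2+2\cos\big(\frac23\arccos(\mp a)\big)$ are those of the circular photon orbits \cite{PRO}. They tend to $1$ and $4$ as $a\to1$. In this limit we get $u_+>0$, $\cosh u_+=r+1$ and $J_+=(r+1)/\sqrt{r^2+2r}$, so that
\[
C_+=-\frac{e_0+(r+1)e_3}{\sqrt{r^2+2r}} .
\]
Thus $g(C_+,e_0)>0$ in the limit, which proves the first claim.

In the same limit $u_-$ has the sign of $r-4$, and
\[
J_-=\frac{r+4}{2\sqrt{r^2+8r}},\qquad \cosh u_-=\frac{r^2+8}{8(r-1)} .
\]
If we now let $r\to1$, then $J_-\to5/6$ and $u_-\to-\infty$. Hence the component $C_-^0=\sinh u_-+J_-\cosh u_-$ tends to $-\infty$, and so does
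\[
g(C_+,C_-)=\frac{C_-^0+(r+1)J_-}{\sqrt{r^2+2r}} .
\]
Fix $r$ so close to $1$ that $C_-^0<0$ and $g(C_+,C_-)<-1$. Then $C_++C_-$ is timelike and past directed, and this remains true for $a<1$ close to $1$. Every observer $U$ therefore has $g(C_+,U)+g(C_-,U)>0$, so one of the two conditions in Corollary \ref{cor:convex} fails.
\end{proof}

\begin{remark}
The limit of $C_+$ is proportional to the horizon generator $\partial_t+\partial_\phi/(2M)$ of extremal Kerr, so its circle is $L_z=2ME$. For an observer at infinity this is the straight segment of the extremal shadow, called the NHEKline in \cite{GLS}. For the standard observer at finite distance it is a circle that bends away from the shadow.
\end{remark}

\appendix
\section{}\label{app:A}

\subsection*{Equation \eqref{eq:Hode}}
Differentiating the definition of $H$ gives $4H'=3\Delta'^2-2x\Delta\Delta'''$. Hence
\[
4(xH'-3H)=-2\Delta\,\big(x^2\Delta'''-3x\Delta''+3\Delta'\big).
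\]
The operator in brackets sends $x^k$ to $k(k-2)(k-4)x^{k-1}$. It therefore sends $\Delta$ to $-6\mu$.

\subsection*{Equation \eqref{eq:h}}
We have $\frac12(\Delta'-x\Delta'')=-(M+3\nu x^2+4\lambda x^3)$. Thus
\[
H=\tfrac14x\Delta'^2-\Delta\,(M+3\nu x^2+4\lambda x^3)=4x\Delta\,(b_1-b_0).
\]
The formula for $h_3$ is the factorization
\[
4x^2(M-\nu r^2)-(M-\nu x^2)(r+x)^2=(x-r)A .
\]

\subsection*{Equations \eqref{eq:b13} and \eqref{eq:b21}}
We expand the squares on the left hand sides, using $2\EE\sqrt\Delta=\Delta'/(2x)$ and $b_1/x^2=\EE^2-\lambda-\nu/x$. The two equations then reduce to
\begin{align*}
\Delta(r)-\Delta-\frac{\Delta'}{2x}(r^2-x^2)&=(r-x)^2\Big(\frac{M-\nu r^2}{x}+\Big(\lambda+\frac\nu x\Big)(r+x)^2\Big),\\
\frac{\Delta'}{2x}\Sigma_x-\Delta&=(M+\nu c^2)\Big(x-\frac{c^2}{x}\Big)+\Big(\lambda+\frac\nu x\Big)\Sigma_x^2+\varepsilon c^2-\lambda c^4-\Delta_0 .
\end{align*}
Both are linear in the coefficients of $\Delta$, and both hold for each monomial in \eqref{eq:Delta}.

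\subsection*{Equation \eqref{eq:transport}}
We again drop the index $1$. From the definitions of $\Phi$, $\tau$ and $z$, from \eqref{eq:qw}, and from $\dot H/H=3+\frac32w$, we have
\[
\dot y=\Phi+\tau y-y^2,\qquad \dot w=w\big(y-\tau-\tfrac12w\big),\qquad \dot\tau=\tau^2-1,\qquad \dot z=-z\big(2y+\tfrac12w\big).
\]
Differentiating \eqref{eq:Phi} gives
\[
\dot\Phi=(y-\tau-2w)\,\dot y-(2y-\tau)\,\dot w+(w-y)\,\dot\tau-\dot z .
\]
We insert the four derivatives and eliminate $z$ with \eqref{eq:Phi}. The coefficient of $\Phi$ is
\[
(y-\tau-2w)-(2y+\tfrac12w)=-(y+\tau+\tfrac52w).
\]
The remaining terms form a polynomial in $w$ with coefficients
\begin{align*}
w^0:&\quad -y(y-\tau)^2+y(1-\tau^2)+y^3-2\tau y^2+4y=y\,(5-2\tau^2),\\
w^1:&\quad 2y(y-\tau)-(2y-\tau)(y-\tau)-(1-\tau^2)-2y(2y-\tau)+\tfrac14y^2-\tfrac12\tau y+1\\
&\qquad=\tfrac54y\,(2\tau-3y),\\
w^2:&\quad \tfrac12(2y-\tau)-\tfrac12(2y-\tau)=0 .
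\end{align*}
This is \eqref{eq:transport}.

\end{document}
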